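\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\Lcl}{\mathrm{L}^{\mathrm{cl}}}
\newcommand{\Lst}{\mathrm{L}^{*}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\T}{\mathbb{T}}

\title[Optimal Lieb--Thirring constants on the torus]
{Optimal Lieb--Thirring constants on the torus with arbitrary periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the best period-independent constant in the Lieb--Thirring
inequality on the $d$-dimensional torus, for functions whose mean over
the shortest period vanishes. For moments of order $\gamma\ge3/2$ it
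is the semi-classical constant if $d\le13$, and this range of
dimensions cannot be enlarged. If $d\ge17$, it is determined by
constant potentials. In every dimension $d\ge2$ and for every
$\gamma\ge1$ we find the constant up to a factor less than $1.45$.
As an application we improve an estimate for the attractor of the
damped Navier--Stokes system.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $-\lambda_j$ be the negative eigenvalues of the operator
$-\Delta-V$ in $L_2(\mathbb R^d)$, where $V\ge0$. Lieb and Thirring
\cite{LT} proved that
\begin{equation}\label{LT}
\sum_j\lambda_j^\gamma\le\mathrm L_{\gamma,d}\int V(x)^{\gamma+d/2}dx.
\end{equation}
The best constant is at least the semi-classical one,
$$
\Lcl_{\gamma,d}=\frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}\Gamma(\gamma+d/2+1)}\,,
$$
and for $\gamma\ge1$ it is at most $R_\gamma\Lcl_{\gamma,d}$, where
$$
R_\gamma=1\quad\text{for }\gamma\ge3/2,\qquad
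R_\gamma=2/\sqrt3\quad\text{for }1\le\gamma<3/2.
$$
The first case is due to Laptev and Weidl \cite{LW}. The second was
recently proved by Read and Schulz \cite{RS}; the earlier factors
include $\pi/\sqrt3$ in \cite{DLL} and $1.456$ in \cite{FHJN}.

We are concerned with the torus
$$
\T^d_\alpha=\prod_{j=1}^d(0,2\pi/\alpha_j),\qquad
0<\alpha_1\le\dots\le\alpha_d=1,\qquad d\ge2.
$$
Let $\PP$ be the orthogonal projection onto the functions with zero
mean in $x_d$ for all $x_1,\dots,x_{d-1}$, and let
\begin{equation}\label{H}
\mathcal H=-\Delta-\PP V\PP\quad\text{in }\PP L_2(\T^d_\alpha).
\end{equation}
We denote by $\mathrm L_{\gamma,d}(\alpha)$ the best constant in
\eqref{LT} for this operator, and put
$$
\mathcal L_{\gamma,d}=\sup_\alpha\mathrm L_{\gamma,d}(\alpha).
$$
Ilyin and Laptev \cite{IL} showed that
\begin{equation}\label{IL}
\mathcal L_{\gamma,d}\le\bigl(\pi/\sqrt3\bigr)^d\,\Lcl_{\gamma,d}
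\qquad\text{for }\gamma\ge1,\quad d\le19.
\end{equation}
They observed that the factor grows with $d$ because no sharp periodic
inequality of order $\gamma\ge3/2$ was available. Later work deals
with the square torus \cite{ILZ} and with magnetic operators
\cite{ILmag}; we know of no published improvement of \eqref{IL} itself.

Constant potentials give two lower bounds. Letting $V\to\infty$ we
get $\mathrm L_{\gamma,d}(\alpha)\ge\Lcl_{\gamma,d}$. On the torus
with equal periods the potential $V=1+2\gamma/d$ and the
eigenfunctions $e^{\pm ix_d}$ give
$$
\mathcal L_{\gamma,d}\ge\Lst_{\gamma,d}:=
\frac2{(2\pi)^d}\,\frac{\gamma^\gamma(d/2)^{d/2}}{(\gamma+d/2)^{\gamma+d/2}}\,.
$$
The following theorem is the main result of the paper.

\begin{theorem}\label{T:main}
Let $d\ge2$ and $\gamma\ge1$.
\begin{enumerate}
\item[(i)] If $d\le13$ and $\gamma\ge3/2$, then
$$
\mathrm L_{\gamma,d}(\alpha)=\Lcl_{\gamma,d}\quad\text{for every }\alpha.
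$$
If $d\le12$ and $\gamma<3/2$, then
$\mathcal L_{\gamma,d}\le\frac2{\sqrt3}\Lcl_{\gamma,d}$.
\item[(ii)] If $d\ge17$ and $\gamma<3$, then
$\mathcal L_{\gamma,d}\le R_\gamma\Lst_{\gamma,d}$. In particular,
$$
\mathcal L_{\gamma,d}=\Lst_{\gamma,d}\quad\text{for }3/2\le\gamma<3.
$$
This equality also holds for $\gamma=1$ if $d\ge84$.
\item[(iii)] If $13\le d\le16$ and $\gamma<3$, then
$\mathcal L_{\gamma,d}\le\frac54R_\gamma\max(\Lcl_{\gamma,d},\Lst_{\gamma,d})$.
\item[(iv)] If $\gamma\ge3$, then for all $d$ and $\alpha$ the number
$\mathrm L_{\gamma,d}(\alpha)$ is the best constant in \eqref{LT} in
the class of constant potentials.
\end{enumerate}
\end{theorem}

Part (iv) follows at once from a trace inequality of Kumar and Meka
\cite{KM} and is included for completeness. For $\gamma\ge3/2$ the
theorem leaves the exact value open only when $d=14,15,16$ and
$\gamma<3$. For $\gamma<3/2$ we obtain the exact value only when
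$\gamma=1$ and $d\ge84$.

To compare the two lower bounds we use the function
$$
s(x)=\Gamma(x+1)\,e^x x^{-x}.
$$
It is increasing and log-concave, and $s(x)/\sqrt{2\pi x}$ decreases
to $1$. We have
\begin{equation}\label{ratio}
\frac{\Lst_{\gamma,d}}{\Lcl_{\gamma,d}}=
2\Bigl(\frac d{2\pi e}\Bigr)^{d/2}\,\frac{s(\gamma+d/2)}{s(\gamma)}\,.
\end{equation}
For $\gamma=3/2$ this is $1.13\dots$ at $d=14$ and increases from there
on. Hence the first assertion of (i) fails in every dimension $d\ge14$.
Formula \eqref{ratio} also shows that the bound in \eqref{IL} is false
for $d\ge57$.

As in \cite{IL}, we use the lifting argument of \cite{LW}, and shift
the potential in the long directions at the expense of the short one.
In Section~\ref{S:1D} we show that no constant need be lost in this
process. A long direction costs the shift $\alpha_j^2/12$, and the
short direction gains $2/3$. This settles the case $d\le9$.

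For larger $d$ we lift only until the order reaches $3$, and then apply
the inequality of \cite{KM}. This leads to lattice sums, which are
estimated in Section~\ref{S:sums}. Theorem~\ref{T:main} is proved in
Section~\ref{S:torus}. To get the exact constant for $d\ge17$ we lift
along diagonals of the torus instead of the coordinate axes.
Section~\ref{S:attr} contains the application to attractors.

\section{One-dimensional inequalities for matrix potentials}\label{S:1D}

We write $D=-i\,d/dx$, and $\Tr H_-^\gamma$ for the $\gamma$-moment of
the negative eigenvalues of $H$. The trace of a matrix is denoted by
$\tr$ and its Hilbert--Schmidt norm by $|\cdot|$. We shall use the
inequality
\begin{equation}\label{line}
\Tr(D^2-W)_-^\gamma\le R_\gamma\Lcl_{\gamma,1}
\int_{\mathbb R}\tr W_+^{\gamma+1/2}dx,\qquad\gamma\ge1,
\end{equation}
valid for Hermitian matrix potentials of any size. It was proved in
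\cite{LW} for $\gamma=3/2$ and in \cite{RS} for $\gamma=1$. The other
values follow by the Aizenman--Lieb argument \cite{AL}.

In the rest of this section $W$ is a continuous periodic Hermitian
$M\times M$ matrix function of arbitrary sign.

\subsection*{First inequality}
Let $A$ be a constant Hermitian matrix and let $H=(D+A)^2-W$ on
$(0,2\pi/a)$ with periodic boundary conditions.

\begin{theorem}\label{T:long}
Let $\gamma\ge1$ and $a\le a_0$. Equip $(-a_0/2,a_0/2)$ with the
probability measure $d\theta/a_0$, and let $w\ge0$ be a bounded function
with mean $1$. Let $b$ be the mean of $\theta^2w(\theta)$, and let
$\Lambda=\|w\|_{\gamma/(\gamma-1)}^\gamma$. Then
\begin{equation}\label{long}
\Tr H_-^\gamma\le\Lambda R_\gamma\Lcl_{\gamma,1}
\int_0^{2\pi/a}\tr(W+b)_+^{\gamma+1/2}dx.
\end{equation}
\end{theorem}

\begin{proof}
Put $H_\theta=(D+A+\theta)^2-W$. The expression $(D+A)^2-W$ with
periodic conditions on $(0,2\pi n/a)$ is unitarily equivalent to the
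direct sum of the operators $H_{aj/n}$, $j=1,\dots,n$. Imposing
Dirichlet conditions restricts the form to a subspace of codimension
$M$, and so changes the $\gamma$-moment by at most
$M\|W\|_\infty^\gamma$. In the Dirichlet problem we remove $A$ by
conjugation with $e^{iAx}$, extend functions by zero and apply
\eqref{line}. Dividing by $n$ and letting $n\to\infty$ we obtain
$$
\frac1a\int_{-a/2}^{a/2}\Tr(H_\theta)_-^\gamma\,d\theta\le
R_\gamma\Lcl_{\gamma,1}\int_0^{2\pi/a}\tr W_+^{\gamma+1/2}dx.
$$
(This is a matrix version of the periodic inequality in \cite{FGL}.)

The functional $X\mapsto\Tr X_-^\gamma$ is convex, and
$\frac12(H_\theta+H_{-\theta})=H+\theta^2$. Since $a\le a_0$, the
left-hand side is therefore at least $\Tr g(-H)$, where
$$
g(t)=\frac1{a_0}\int_{-a_0/2}^{a_0/2}(t-\theta^2)_+^\gamma\,d\theta.
$$
By H\"older's inequality
\begin{equation}\label{holder}
t=\frac1{a_0}\int_{-a_0/2}^{a_0/2}w(\theta)(t+b-\theta^2)\,d\theta
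\le\bigl(\Lambda g(t+b)\bigr)^{1/\gamma}.
\end{equation}
It remains to replace $W$ by $W+b$.
\end{proof}

We set
$$
\Lambda_\gamma(b)=\frac1{\sqrt{2\pi eb}}\,\frac{s(\gamma+1/2)}{s(\gamma)}\,.
$$

\begin{corollary}\label{C:w}
Inequality \eqref{long} holds with
\begin{enumerate}
\item[(a)] $\Lambda=1$, if $b=a^2/12$;
\item[(b)] $\Lambda=a_0\Lambda_\gamma(b)$, if $a\le a_0$ and
$0<(2\gamma+1)b\le a_0^2/4$;
\item[(c)] $\Lambda\le1.056\,\Lambda_\gamma(b)$, if $a\le1$, $\gamma<3$
and $b\in\{\frac1{14},\frac1{15},\frac1{16}\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a) take $a_0=a$ and $w=1$.

For (b) take $w$ proportional to $((2\gamma+1)b-\theta^2)_+^{\gamma-1}$,
which is an indicator function if $\gamma=1$. Its second moment is $b$,
and \eqref{holder} is an equality at $t=2\gamma b$. Since
$g(x)=2\pi\Lcl_{\gamma,1}x^{\gamma+1/2}/a_0$ for $0\le x\le a_0^2/4$,
we find that
$\Lambda=(2\gamma b)^\gamma/g((2\gamma+1)b)=a_0\Lambda_\gamma(b)$.

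For (c) let $a_0=1$. If $\gamma<3/2$, take the normalized indicator of
$\theta^2\le3b$. Otherwise take $w=1+\varepsilon\cos2\pi\theta$ with
$\varepsilon=2\pi^2(\frac1{12}-b)$. For fixed $w$ the number $\Lambda$
does not increase with $\gamma$, so that
\begin{equation}\label{cos}
\Lambda\le(12b)^{-1/2},\qquad
\Lambda\le(1+\tfrac32\varepsilon^2)^{1/2},\qquad
\Lambda\le1+\tfrac12\varepsilon^2
\end{equation}
for $\gamma\in[1,\frac32)$, $[\frac32,2)$, $[2,3)$, respectively. On
these three intervals $\Lambda\sqrt{2\pi eb}$ is at most $1.194$,
$1.157$, $1.1351$, while $s(\gamma)/s(\gamma+1/2)$, which increases
with $\gamma$, is at most $0.878$, $0.902$, $0.9295$.
\end{proof}

\subsection*{Second inequality}
Now let the period be $2\pi$, and let $\PP$ be the projection onto
vector functions with zero mean.

\begin{theorem}\label{T:short}
For $\gamma\ge3/2$
\begin{equation}\label{short}
\Tr\bigl(\PP(D^2-W)\PP\bigr)_-^\gamma\le
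\Lcl_{\gamma,1}\int_0^{2\pi}\tr\bigl(W-\tfrac23\bigr)_+^{\gamma+1/2}dx.
\end{equation}
\end{theorem}

We complete a square containing a cumulative Gram matrix, a device used
on the line in \cite{RS}. To exploit the missing zero mode we replace
the momentum $\xi$ by the Boole transformation $\xi-\frac3{4\xi}$.

\begin{proof}
Let $u=\sum_{k\ne0}u_ke^{ikx}$ be an $N\times M$ matrix function of
class $H^1$, and let $G=\int_0^{2\pi}uu^*dx$. We claim that
\begin{equation}\label{kin}
\int_0^{2\pi}\tr(u^*u)^2dx\le
\int_0^{2\pi}\bigl(|u'|^2-\tfrac23|u|^2\bigr)dx+\frac1{12}\tr G^3.
\end{equation}
Put $\theta_j=j/n-1/2$, $j=1,\dots,n$. Let $v$ and $z$ be the
$nN\times M$ matrix functions on $J=(0,2\pi n)$ with blocks
$$
v_j=\frac{e^{i\theta_jx}u}{\sqrt n}\,,\qquad
z_j=\frac1{\sqrt n}\sum_{k\ne0}\frac{u_ke^{i(k+\theta_j)x}}{i(k+\theta_j)}\,.
$$
Then $z'=v$, $v^*v=u^*u$ and $\int_Jvv^*dx=I_n\otimes G$. We set
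$$
B(x)=\int_0^xvv^*dy-\tfrac12I_n\otimes G.
$$
The quantities $|v|$, $|z|$ and the operator norm of $B$ are bounded
uniformly in $x$ and $n$. Since $B'=vv^*$,
\begin{align*}
2\re\tr (v')^*Bv&=(\tr v^*Bv)'-\tr(v^*v)^2,\\
2\re\tr z^*Bv&=(\tr z^*Bz)'-|v^*z|^2,\\
|Bv|^2&=\tfrac13(\tr B^3)'.
\end{align*}
We expand the inequality $\int_J|v'+\frac34z+Bv|^2dx\ge0$ and drop the
negative term containing $|v^*z|^2$. This gives
$$
n\int_0^{2\pi}\tr(u^*u)^2dx\le
\int_J|v'+\tfrac34z|^2dx+\frac n{12}\tr G^3+O(1).
$$
After division by $n$ the integral on the right tends to
$2\pi\sum_{k\ne0}e_k|u_k|^2$, where
$$
e_k=\int_{k-1/2}^{k+1/2}\Bigl(\xi-\frac3{4\xi}\Bigr)^2d\xi
=k^2+\frac1{12}-\frac32+\frac9{16k^2-4}\le k^2-\frac23\,.
$$
This proves \eqref{kin}.

Let $\phi_j$ be orthonormal eigenfunctions of $\PP(D^2-W)\PP$ with
eigenvalues $-\lambda_j<0$, and let $u$ have the rows
$\sqrt2\lambda_j^{1/4}\phi_j^*$. With $\rho=u^*u$ we get from \eqref{kin}
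\begin{align*}
2\sum_j\lambda_j^{3/2}&=\int_0^{2\pi}\bigl(\tr W\rho-|u'|^2\bigr)dx\\
&\le\int_0^{2\pi}\tr\bigl((W-\tfrac23)\rho-\rho^2\bigr)dx
+\frac23\sum_j\lambda_j^{3/2}.
\end{align*}
The last integrand is at most $\frac14\tr(W-\frac23)_+^2$. As
$\Lcl_{3/2,1}=3/16$, we have \eqref{short} for $\gamma=3/2$. The
Aizenman--Lieb argument extends it to $\gamma>3/2$.
\end{proof}

\subsection*{The first moment}
The next statement is needed only for the last assertion of
Theorem~\ref{T:main}\,(ii).

\begin{proposition}\label{P:one}
Let $\gamma=1$, $A=0$, $a\le1$ and $0<b\le1/84$. Then \eqref{long} holds
with $\Lambda R_1$ replaced by $\Lambda_1(b)=(12b)^{-1/2}$.
\end{proposition}

\begin{proof}
Scaling turns the shift $b$ into $a^2b\le b$, so we may assume that
$a=1$. Let $\langle\cdot\rangle$ denote the mean over the period. Let
$u$ have the rows $\phi_j^*$, where the $N$ eigenfunctions with negative
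eigenvalues are normalized by $\langle uu^*\rangle=I_N$. Put
$\rho=u^*u$, $X=uu^*-I_N$ and $T=\langle|u'|^2\rangle$.

Let $B'=X$ and $\langle B\rangle=0$. By the Poincar\'e inequality
$$
0\le\langle|u'+\tfrac12Bu|^2\rangle
=T-\tfrac12\langle\tr X^2\rangle+\tfrac14\langle\tr B^2\rangle
\le T-\tfrac14\langle\tr X^2\rangle.
$$
Next, let $\tilde u=u-\langle u\rangle$ and
$\tilde\rho=\tilde u^*\tilde u$. Then
$\langle\tilde u\tilde u^*\rangle\le I_N$, so the variational principle
and Corollary~\ref{C:w}\,(a) for the potential
$\frac3{16}\tilde\rho^2-\frac1{12}$ give
$$
\tfrac1{16}\langle\tr\tilde\rho^3\rangle\le
T+\tfrac1{12}\langle|\tilde u|^2\rangle\le\tfrac{13}{12}T.
$$
The matrix $\langle u\rangle$ is a contraction. Hence each singular
value $t$ of $u$ exceeds the corresponding singular value of $\tilde u$
by at most $1$. We also have
$$
(t^2-1)^3\le8(t^2-1)^2+2.3\,(t-1)_+^6.
$$
This is obvious for $t\le3$. For $t>3$ and $y=2/(t-1)$ it reads
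$(1+y)^2(1-y)(1+2y)\le2.3$, and the maximum of the left-hand side is
$2.27\dots$, at $y=(\sqrt{97}-1)/16$. Therefore
$$
\langle\tr\rho^3\rangle=N+\langle\tr(3X^2+X^3)\rangle
\le N+11\langle\tr X^2\rangle+2.3\langle\tr\tilde\rho^3\rangle
\le N+84T.
$$
It follows that
$$
\Tr H_-=\langle\tr W\rho\rangle-T
\le\bigl\langle\tr\bigl((W+b)\rho-b\rho^3\bigr)\bigr\rangle
\le\frac2{3\sqrt{3b}}\bigl\langle\tr(W+b)_+^{3/2}\bigr\rangle,
$$
which is the assertion.
\end{proof}

\section{Estimates for lattice sums}\label{S:sums}

Let $3\le\sigma\le7/2$, $n\ge6$, $p=\sigma+n/2$ and $0<c\le1/3$. Let
$\beta_n=1$ and $0<\beta_j\le1$ for $j<n$, and suppose that at least $l$
of the $\beta_j$ do not exceed $1/\sqrt2$. We compare
$$
S(v)=\beta_1\cdots\beta_n\sum_{k\in\mathbb Z^n,\ k_n\ne0}
\Bigl(v-\sum_{j=1}^n\beta_j^2k_j^2\Bigr)_+^\sigma
$$
with the corresponding integral $S_0(v)=(2\pi)^n\Lcl_{\sigma,n}v_+^p$.
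For $v>0$ we put
$$
Q(v)=\frac{S(v+c)}{S_0(v)}\,,\qquad\mu=\frac{s(p)}{s(\sigma)}\,,\qquad
\varkappa=2^{1-l/2}\Bigl(\frac n{2\pi e(1-c)}\Bigr)^{n/2}.
$$

\begin{theorem}\label{T:sums}
{\rm(a)} Let $\sigma=3$ and $l=0$. Then $Q\le1$ if $c=1/4$, $n\le10$, or
if $c=1/3$, $n\le8$. For $c=1/3$, $n=9$ we have $Q\le5/4$.

{\rm(b)} Let $d\ge14$, $m\in\{1,2,3,4\}$, $n=d-m$ and $c=m/d$. Let $l=0$
if $d\le16$, and $l=\min(m,3)$ if $d\ge17$. Then
$Q\le\max(1,\mu\varkappa)$. Moreover, $\mu\varkappa\ge1$ for $d\ge15$.
\end{theorem}

We start with a sum in one variable.

\begin{lemma}\label{L:Sigma}
For $y>0$ the function $\Sigma(y)=\sum_{k\in\mathbb Z}(1-k^2/y^2)_+^3$
satisfies
\begin{gather}
\Sigma(y)\le\tfrac{32}{35}y+0.146\,y^{-3},\label{Sig1}\\
\Sigma(y)\le\max(1,y),\qquad\Sigma(y)\le\max(1.01,\,0.93y).\label{Sig2}
\end{gather}
\end{lemma}

\begin{proof}
For $y\le1$ we have $\Sigma=1$ and $y^3(1-\frac{32}{35}y)<0.14$. Let
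$y\ge1$. The Fourier transform of $(1-\xi^2)_+^3$ is
$$
96\,\omega^{-4}\bigl[(1-15\omega^{-2})\cos\omega
-(6\omega^{-1}-15\omega^{-3})\sin\omega\bigr].
$$
For $|\omega|\ge2\pi$ the bracket is at most
$(1+6\omega^{-2}+45\omega^{-4}+225\omega^{-6})^{1/2}<1.09$, and
\eqref{Sig1} follows by Poisson summation.

In particular, $\Sigma(y)\le0.93y$ for $y\ge1.8$. On $[1,1.8]$ we have
$\Sigma=1+2t^3$ with $t=1-y^{-2}$, and $(\Sigma/y)'$ has the sign of
$12t^2-14t^3-1$. Thus $\Sigma/y$ first decreases and then increases on
this interval. Since $\Sigma(1)=1$ and
$\Sigma(1.09)<1.01<0.93\cdot1.09$, we obtain \eqref{Sig2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sums}]
We use the commuting, positivity preserving operators
\begin{gather*}
\mathcal S_\beta f(v)=\beta\sum_{k\in\mathbb Z}f(v-\beta^2k^2),\qquad
\mathcal S'f(v)=\sum_{k\ne0}f(v-k^2),\\
\mathcal Ef(v)=\int_{\mathbb R}f(v-\xi^2)d\xi.
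\end{gather*}
With $F(t)=t_+^\sigma$ we have
$S=\mathcal S'\mathcal S_{\beta_{n-1}}\cdots\mathcal S_{\beta_1}F$ and
$S_0=\mathcal E^nF$. Put $\tau=p/v$ and $\eta=2/3-c$. Let $\tau_0=1.4$
in case (a) and $\tau_0=1.1$ in case (b). We consider three ranges of $v$.

\smallskip
\emph{Step 1: $v\le2-c$.} Put $x=v+c-1\le1$. We may assume that $x>0$,
since otherwise $Q=0$. Only $k_n=\pm1$ contribute to $S(v+c)$, and
$\mathcal S_\beta F(t)\le\beta\,\Sigma(\sqrt t/\beta)F(t)$ for $t>0$. By
\eqref{Sig2},
$$
S(v+c)\le2^{1-l/2}x^\sigma\chi(x)^l,
$$
where $\chi=1$ for $x\le1/2$ and $\chi=\max(1.01,\,0.93\sqrt{2x})$ for
$x>1/2$. In terms of $X=nx/(1-c)$ this reads
$$
Q(v)\le\mu\varkappa\,Z\chi^l,\qquad
Z=\Bigl(\frac X{2\sigma}\Bigr)^\sigma
\Bigl(\frac{2\sigma+n}{X+n}\Bigr)^{\sigma+n/2}\le1.
$$
Suppose that $\chi^l>1$. Then $d\ge17$, $n\ge13$, $x>1/2$ and
$X=dx\ge17x$. For $X\ge2\sigma$ the expression $Z$ increases in $\sigma$
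and decreases in $X$ and in $n$. Hence
$$
Z\le Z_0(x)=\Bigl(\frac{17x}7\Bigr)^{7/2}\Bigl(\frac{20}{17x+13}\Bigr)^{10}.
$$
Now $1.01^3Z_0(x)\le1.01^3Z_0(1/2)<0.99$, and the maximum of
$(0.93\sqrt{2x})^3Z_0(x)$, attained at $x=13/17$, is less than $0.97$.
Thus $Q\le\mu\varkappa$ in this range in all cases.

\smallskip
\emph{Step 2: $\tau\le\tau_0$.} Let $f\ge0$ be convex and
non-decreasing, and let $\beta\le1$. Jensen's inequality on the
intervals $|\xi-\beta k|\le\beta/2$ and $|k|-1\le|\xi|\le|k|$ gives
\begin{equation}\label{jensen}
\mathcal S_\beta f(v)\le\mathcal Ef(v+\tfrac1{12}),\qquad
\mathcal S'f(v)\le\mathcal Ef(v-\tfrac23).
\end{equation}
By \eqref{Sig1} we also have
$\mathcal S_\beta f\le\mathcal E(f+\varepsilon f'')$ for $f=t_+^3$, with
$\varepsilon=0.146/8$. The same holds for higher powers of $t_+$, which
are superpositions of shifted cubes. For each $\mathcal S_{\beta_j}$ we
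apply this bound to the leading term and \eqref{jensen} to the error
terms already present. Applying finally $\mathcal S'$, we obtain
$$
S(v+c)\le S_0(v-\eta)+\varepsilon\sum_{j=0}^{n-2}S_0''(v-\eta+j/12).
$$
The elementary inequality
\begin{equation}\label{exp}
t_+^q\le(q/e\tau)^qe^{\tau t},\qquad q>0,
\end{equation}
shows that $S_0(v+y)\le e^{\tau y}S_0(v)$ and
$S_0''(v+y)\le\frac{s(p)}{s(p-2)}\tau^2e^{\tau y}S_0(v)$. Here
$s(p)/s(p-2)\le\sqrt{3/2}$, since $p\ge6$. Consequently,
$$
Q(v)\le e^{-\eta\tau}\Bigl(1+0.0224\,\tau^2\sum_{j=0}^{n-2}e^{j\tau/12}\Bigr).
$$
It follows that $Q\le1$ for all $\tau\le\tau_0$, provided that
\begin{equation}\label{cond}
0.0224\,\tau_0\sum_{j=0}^{n-2}e^{j\tau_0/12}\le\eta+\eta^2\tau_0/2.
\end{equation}
This holds in case (a), and in case (b) for $d\le17$. The largest ratio
of the two sides of \eqref{cond} occurs for $d=17$, $m=4$, and is less
than $0.97$.

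\smallskip
\emph{Step 3: $v\ge2-c$ and $\tau\ge\tau_0$.} Let
$$
\Theta(\tau)=\sum_{k\in\mathbb Z}e^{-\tau k^2},\qquad
\vartheta(\tau)=\sqrt{\tau/\pi}\,\Theta(\tau)
=\sum_{k\in\mathbb Z}e^{-\pi^2k^2/\tau}.
$$
The function $\vartheta$ is increasing. Inequality \eqref{exp} with
$q=\sigma$ gives, for every $v>0$,
\begin{equation}\label{heat}
\begin{gathered}
Q(v)\le\mu h(\tau),\\
h(\tau)=e^{c\tau}\vartheta(\tau/2)^l\,\vartheta(\tau)^{n-1-l}
\sqrt{\tau/\pi}\,(\Theta(\tau)-1).
\end{gathered}
\end{equation}
By \eqref{jensen} with $f(t)=e^{\tau t}$,
\begin{equation}\label{h1}
\log h\le h_1(\tau):=-\eta\tau+(n-1)(\vartheta(\tau)-1),
\end{equation}
and $h_1$ is convex on $(0,3]$. On $[3,6]$ we have
$$
(\log\vartheta)'\ge\frac1{2\tau}-\frac2{e^\tau+2}-10^{-4}\ge0.075,
$$
because the middle expression first increases and then decreases, and
exceeds $0.075$ at both endpoints. We also have
$\log\vartheta(3)<0.072$, $\log\vartheta(6)<0.3285$ and
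$\log\tau\le\log6+\tau/6-1$. Therefore on $[3,6]$
\begin{multline*}
\log h\le h_2(\tau):=\bigl(c-\tfrac{11}{12}\bigr)\tau+0.517+0.072\,l\\
+(n-1-l)(0.075\,\tau-0.1215).
\end{multline*}
We conclude that
\begin{equation}\label{K}
\log h\le K:=\max\{h_1(\tau_0),h_1(3),h_2(3),h_2(6)\}
\quad\text{on }[\tau_0,6].
\end{equation}
To evaluate $K$ we use $\vartheta(1.1)<1.0003$, $\vartheta(1.4)<1.0018$
and $\vartheta(3)<1.0746$.

In case (a) the condition $v\ge2-c$ implies $\tau<6$, and
$\mu\le\sqrt{1+n/6}$. Both $h$ and $\varkappa$ increase with $n$, so
part (a) follows from the upper bounds
$$
\begin{array}{c|ccc}
(n,c)&K&\log\varkappa&\frac12\log(1+n/6)\\ \hline
(10,1/4)&-0.52&-0.54&0.50\\
(8,1/3)&-0.45&-0.71&0.43\\
(9,1/3)&-0.35&-0.36&0.46
\end{array}
$$

In case (b) the condition $v\ge2-c$ implies
\begin{equation}\label{y}
y:=\frac{2\tau}d\le\frac{n+7}{n+d}\le\frac{d+6}{2d-1}\,,
\end{equation}
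so that $\tau<6$ for $d\le17$. In the following table the first entry of
each pair is an upper bound for $K$, and the second is a lower bound for
$\log\varkappa$.
{\small
$$
\begin{array}{c|c|c|c|c}
d&m=1&m=2&m=3&m=4\\ \hline
14&-0.612,\,-0.600&-0.512,\,-0.500&-0.412,\,-0.401&-0.312,\,-0.301\\
15&-0.312,\,-0.216&-0.241,\,-0.151&-0.169,\,-0.086&-0.098,\,-0.021\\
16&-0.009,\,0.203&0.038,\,0.236&0.084,\,0.268&0.131,\,0.301\\
17&0.041,\,0.309&-0.191,\,-0.035&-0.423,\,-0.380&-0.379,\,-0.377
\end{array}
$$
}%
Thus $h\le\varkappa$ on $[\tau_0,6]$, and the bound in (b) is proved for
$d\le17$.

\smallskip
\emph{Step 4: $d\ge18$.} By Step 1 and \eqref{heat} it suffices to show
that $h\le\varkappa$ whenever \eqref{y} holds. Here $n\ge14$. If
$\tau\le\tau_0$, then by \eqref{h1}
$$
h\le e^{0.0003n}\le2^{-1/2}(18/2\pi e)^{n/2}\le\varkappa.
$$
For $\tau_0\le\tau\le6$ we use induction on $d\ge17$ with $m$ fixed.
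When $d$ is replaced by $d+1$, the function $h$ is multiplied by at most
$\vartheta(6)<1.39$, and $\varkappa$ by at least
$(1+1/d)^{(d-4)/2}>1.44$. Finally, let $\tau\ge6$. Since $y<0.69$ and
$\Theta(\tau)-1\le2e^{-\tau}\Theta(\tau)$,
$$
h/\varkappa\le\Theta(3)^3\bigl(ye^{1-y}\,\Theta(6)^2\bigr)^{n/2}
\le1.1^3(0.941\cdot1.01)^7<1.
$$

It remains to note that for $d\ge15$ we have $\varkappa\ge0.68$ and
$\mu\ge\sqrt{17\pi}/s(7/2)>1.5$, so that $\mu\varkappa>1$.
\end{proof}

\section{Lieb--Thirring inequalities on the torus}\label{S:torus}

By the variational principle, $\Tr\mathcal H_-^\gamma$ is the supremum
of the $\gamma$-moments of the compressions of $\mathcal H$ to finite
sets of Fourier modes. It is therefore enough to consider continuous $V$.

We first describe one step of the lifting argument \cite{LW}. Suppose that
\begin{equation}\label{split}
\mathcal H=(D_y+A)^2+\mathcal H'(y),\qquad y\in(0,2\pi/a).
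\end{equation}
Here $\mathcal H'(y)$ is an operator of the form \eqref{H} in the
remaining variables, and $A$ is a real Fourier multiplier in these
variables. We compress to finitely many modes in the remaining
variables and apply \eqref{long}, with $-W(y)$ equal to the compression
of $\mathcal H'(y)$. The variational principle then gives
\begin{equation}\label{step}
\Tr\mathcal H_-^\gamma\le\Lambda R_\gamma\Lcl_{\gamma,1}
\int_0^{2\pi/a}\Tr\bigl(\mathcal H'(y)-b\bigr)_-^{\gamma+1/2}dy.
\end{equation}
When this is iterated, the factor $R_\gamma$ can differ from $1$ only at
the first step, and
$\Lcl_{\gamma,1}\Lcl_{\gamma+1/2,d-1}=\Lcl_{\gamma,d}$.

\begin{theorem}\label{T:low}
For all $d\ge2$, $\gamma\ge1$ and $\alpha$
\begin{equation}\label{low}
\Tr\mathcal H_-^\gamma\le R_\gamma\Lcl_{\gamma,d}
\int_{\T^d_\alpha}(V-\delta)_+^{\gamma+d/2}dx,\qquad
\delta=\frac23-\frac1{12}\sum_{j=1}^{d-1}\alpha_j^2.
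\end{equation}
In particular, $\mathrm L_{\gamma,d}(\alpha)\le R_\gamma\Lcl_{\gamma,d}$
whenever $\alpha_1^2+\dots+\alpha_{d-1}^2\le8$.
\end{theorem}

\begin{proof}
We apply \eqref{step} in $x_1,\dots,x_{d-1}$, with $A=0$ and the
constants of Corollary~\ref{C:w}\,(a). The order is then
$\gamma+(d-1)/2\ge3/2$, and we use \eqref{short} in $x_d$.
\end{proof}

For larger $d$ we need the following result of Kumar and Meka
\cite[Theorem~9]{KM}. Let $X$ and $Y$ be Hermitian matrices with
orthonormal eigenbases $\{\phi_i\}$, $\{\psi_j\}$ and eigenvalues
$\{\xi_i\}$, $\{\zeta_j\}$. If $f\in C^2(\mathbb R)$ and $f''$ is
convex, then
\begin{equation}\label{KM}
\tr f(X+Y)\le\sum_{i,j}|(\phi_i,\psi_j)|^2f(\xi_i+\zeta_j).
\end{equation}

\begin{corollary}\label{C:KM}
Let $\sigma\ge3$, let $n$ be arbitrary, and let $S$ be defined as in
Section~\ref{S:sums}. Then the operator \eqref{H} on $\T^n_\beta$
satisfies
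\begin{equation}\label{KMtorus}
\Tr\mathcal H_-^\sigma\le\frac1{(2\pi)^n}\int_{\T^n_\beta}S(V(x))\,dx,
\end{equation}
with equality for constant $V$.
\end{corollary}

\begin{proof}
Fix a finite set $\Omega$ of modes with $k_n\ne0$, and consider
functions on a fine uniform grid with $N$ points in $\T^n_\beta$. Let
$Y$ be multiplication by $V$. Let $X$ be the discrete Fourier multiplier
equal to $-\sum_j\beta_j^2k_j^2$ on $\Omega$ and to $-\|V\|_\infty$
elsewhere. We apply \eqref{KM} with $f(t)=t_+^\sigma$. All the weights
equal $1/N$, and the modes outside $\Omega$ do not contribute to the
right-hand side. The left-hand side does not increase if $X+Y$ is
compressed to $\Omega$. We now refine the grid and then enlarge $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Part (iv) follows from Corollary~\ref{C:KM}, and part (i) for $d\le9$
from Theorem~\ref{T:low}.

In the other cases we apply \eqref{step} $m$ times, where
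$\sigma=\gamma+m/2\in[3,7/2)$, and then use \eqref{KMtorus} in the
remaining $n=d-m$ variables. Let $\Lambda_{\rm tot}$ be the product of
the factors $\Lambda$, and let the sum of the shifts $b$ be at most $c$.
Then
\begin{equation}\label{final}
\mathrm L_{\gamma,d}(\alpha)\le
R_\gamma\,\Lambda_{\rm tot}\,\Lcl_{\gamma,d}\,\sup_{v>0}Q(v).
\end{equation}

\smallskip
\emph{The case $10\le d\le13$.} By the Aizenman--Lieb argument it
suffices to consider $\gamma=3/2$, $m=3$ and $\gamma=1$, $m=4$. We lift
in $x_1,\dots,x_m$ using Corollary~\ref{C:w}\,(a). Then
$\Lambda_{\rm tot}=1$, $c=m/12$ and $\sigma=3$.
Theorem~\ref{T:sums}\,(a) gives the rest of (i), and (iii) for $d=13$.

\smallskip
For $d\ge14$ we take $b=1/d$ at every step, so that $c=m/d$. Put
$$
\Lambda^0=\prod_{j=0}^{m-1}\Lambda_{\gamma+j/2}(1/d)
=\Bigl(\frac d{2\pi e}\Bigr)^{m/2}\frac{s(\sigma)}{s(\gamma)}\,.
$$
By \eqref{ratio} and the definition of $\mu$ and $\varkappa$,
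\begin{equation}\label{match}
2^{l/2}\Lambda^0\mu\varkappa=\Lst_{\gamma,d}/\Lcl_{\gamma,d}.
\end{equation}

\smallskip
\emph{The case $14\le d\le16$.} We lift in $x_1,\dots,x_m$ using
Corollary~\ref{C:w}\,(c). Then $l=0$ and
$\Lambda_{\rm tot}\le1.056^4\Lambda^0<\frac54\Lambda^0$. If
$\mu\varkappa\ge1$, part (iii) follows from \eqref{final},
Theorem~\ref{T:sums}\,(b) and \eqref{match}. Otherwise $d=14$ and
$Q\le1$, and \eqref{cos} gives
$\Lambda_{\rm tot}\le1.081\cdot1.041\cdot1.028^2<5/4$.

\smallskip
\emph{The case $d\ge17$.} Corollary~\ref{C:w}\,(b) with $a_0=1$ need not
apply up to the order $3$, so we pass to shorter circles. Take two long
variables, say $x_1$ and $x_2$, and put
$$
a=\sqrt{\alpha_1^2+\alpha_2^2},\quad\beta=\frac{\alpha_1\alpha_2}a\,,\qquad
y_1=\frac{\alpha_1x_1+\alpha_2x_2}a\,,\quad y_2=\frac{a\,x_2}{\alpha_1}\,.
$$
This change of variables preserves area. It maps the two-dimensional
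torus onto the rectangular torus with periods $2\pi/a$ and $2\pi/\beta$,
where $a\le\sqrt2$ and $\beta\le1/\sqrt2$. Moreover,
$$
D_{x_1}^2+D_{x_2}^2=
\Bigl(D_{y_1}+\frac{\alpha_2}{\alpha_1}D_{y_2}\Bigr)^2+D_{y_2}^2.
$$
Thus $\mathcal H$ has the form \eqref{split} with $y=y_1$. At any order
$\gamma'<3$ we have $(2\gamma'+1)/d<7/17<1/2$, so we can lift in $y_1$
using Corollary~\ref{C:w}\,(b) with $a_0=\sqrt2$. The variable $y_2$ is
kept for \eqref{KMtorus}.

We make the last $l=\min(m,3)$ steps in this way, with disjoint pairs of
variables. If $m=4$, then $(2\gamma+1)/d<4/17<1/4$, and we make the
first step along a further coordinate axis with $a_0=1$. As a result
$\Lambda_{\rm tot}=2^{l/2}\Lambda^0$, and $l$ of the remaining variables
have $\beta_j\le1/\sqrt2$. By Theorem~\ref{T:sums}\,(b),
$Q\le\mu\varkappa$. Now \eqref{final} and \eqref{match} give
$\mathcal L_{\gamma,d}\le R_\gamma\Lst_{\gamma,d}$.

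If $\gamma=1$ and $d\ge84$, we use Proposition~\ref{P:one} at the first
step, and the factor $R_1$ disappears. Together with the lower bound
$\mathcal L_{\gamma,d}\ge\Lst_{\gamma,d}$, this completes the proof of (ii).
\end{proof}

For $\gamma=1$ the standard duality \cite{LT} turns \eqref{low} and
Theorem~\ref{T:main}\,(ii) into the following inequalities.

\begin{corollary}\label{C:orth}
Let $\{\varphi_j\}_{j=1}^N\subset\PP H^1(\T^d_\alpha)$ be complex-valued
functions whose Gram matrix in $L_2$ does not exceed the identity, and
let $\rho=\sum_j|\varphi_j|^2$. If $d=2$, then
\begin{equation}\label{2d}
\int_{\T^2_\alpha}\rho^2dx\le\frac1{\sqrt3\,\pi}\sum_{j=1}^N
\Bigl(\|\nabla\varphi_j\|^2-\frac7{12}\|\varphi_j\|^2\Bigr).
\end{equation}
If $d\ge84$, then
$$
\int_{\T^d_\alpha}\rho^{1+2/d}dx\le
\frac{2^{2/d}}{4\pi^2}\sum_{j=1}^N\|\nabla\varphi_j\|^2,
$$
with equality for the pair $(2\pi)^{-d/2}e^{\pm ix_d}$ on the torus with
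equal periods.
\end{corollary}

The constant $1/(\sqrt3\,\pi)=0.183\dots$ in \eqref{2d} replaces the
constant $\pi/6=0.523\dots$ of \cite{IL}.

\section{Applications to attractors}\label{S:attr}

Consider the damped Navier--Stokes system
$$
\partial_tu+(u\cdot\nabla)u+\nabla p=\nu\Delta u-\mu u+g,\qquad
\operatorname{div}u=0,
$$
on the torus $(0,L/\alpha)\times(0,L)$, $\alpha\le1$, where $u$ and $g$
have zero mean. In this section $p$ is the pressure and $\mu>0$ is the
damping coefficient. It is shown in \cite[Theorem~5.2]{IL} that for
$\nu\le8\mu L^2$ the global attractor $\mathcal A$ satisfies
$$
\dim_F\mathcal A\le\Bigl(\frac{c_\PP}2+\sqrt{6c_\PP}\Bigr)
\frac{\|\nabla g\|^2}{\nu\mu^3}\,.
$$
Here $c_\PP$ is the constant in the inequality
$$
\int\Bigl(\sum_j|v_j|^2\Bigr)^2dx\le c_\PP\sum_j\|\nabla v_j\|^2
$$
for suborthonormal divergence free fields $v_j=\PP v_j$.

Such fields have periodic stream functions, so that
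$\int(v_i^1v_j^2-v_i^2v_j^1)\,dx=0$. Hence the scalar functions
$\varphi_j=v_j^1+iv_j^2$ have the same Gram matrix as the $v_j$, and
\eqref{2d} gives $c_\PP\le1/(\sqrt3\,\pi)$.

\begin{corollary}
If $\nu\le8\mu L^2$, then for all $\alpha\le1$
$$
\dim_F\mathcal A\le1.15\,\frac{\|\nabla g\|^2}{\nu\mu^3}\,.
$$
\end{corollary}

The constant obtained in \cite{IL} was $\pi/12+\sqrt\pi=2.03\dots$.

\begin{thebibliography}{99}

\bibitem{AL} M. Aizenman and E. H. Lieb,
On semi-classical bounds for eigenvalues of Schr\"odinger operators,
\emph{Phys. Lett. A} \textbf{66} (1978), 427--429.

\bibitem{DLL} J. Dolbeault, A. Laptev and M. Loss,
Lieb--Thirring inequalities with improved constants,
\emph{J. Eur. Math. Soc.} \textbf{10} (2008), 1121--1126.

\bibitem{FGL} R. L. Frank, D. Gontier and M. Lewin,
The periodic Lieb--Thirring inequality, arXiv:2010.02981.

\bibitem{FHJN} R. L. Frank, D. Hundertmark, M. Jex and P. T. Nam,
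The Lieb--Thirring inequality revisited,
\emph{J. Eur. Math. Soc.} \textbf{23} (2021), 2583--2600.

\bibitem{IL} A. Ilyin and A. Laptev,
Lieb--Thirring inequalities on the torus,
\emph{Sb. Math.} \textbf{207} (2016), 1410--1434; arXiv:1512.01160.

\bibitem{ILmag} A. Ilyin and A. Laptev,
Magnetic Lieb--Thirring inequalities on the torus, arXiv:2305.20023.

\bibitem{ILZ} A. Ilyin, A. Laptev and S. Zelik,
Lieb--Thirring constant on the sphere and on the torus, arXiv:2009.00527.

\bibitem{KM} R. Kumar and R. Meka,
A non-commutative binomial theorem, extensions, and applications,
arXiv:2611.33774.

\bibitem{LW} A. Laptev and T. Weidl,
Sharp Lieb--Thirring inequalities in high dimensions,
\emph{Acta Math.} \textbf{184} (2000), 87--111.

\bibitem{LT} E. H. Lieb and W. Thirring,
Inequalities for the moments of the eigenvalues of the Schr\"odinger
Hamiltonian and their relation to Sobolev inequalities, in:
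\emph{Studies in Mathematical Physics}, Princeton Univ. Press, 1976, 269--303.

\bibitem{RS} L. Read and M. R. Schulz,
The sharp one-dimensional Lieb--Thirring inequality for the sum of
eigenvalues, arXiv:2609.10478.

\end{thebibliography}

\end{document}
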